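# A partition relation for triples in non-special trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is a partial order $P$ with $P\to(\omega)^1_\omega$ and $P\not\to(\omega^\omega+2,4)^3$. This answers a question of Erdős and others. On the other hand, $P\to(\omega)^1_\omega$ implies $P\to(\alpha,n)^3$ for $\alpha<\omega^3$ and $n<\omega$.

## §1

Our main result is the following counterexample, obtained in ZFC.

**1.1 Theorem.** *If a tree $T$ has a strictly increasing map into $\mathbb R$, then $T\not\to(\omega^\omega+2,4)^3$. In particular, there is a partial order $P$ with $P\to(\omega)^1_\omega$ and $P\not\to(\omega^\omega+2,4)^3$.*

In §2 we complement it with a lower bound on the ordinal in any such example.

**1.2 Theorem.** *If $P\to(\omega)^1_\omega$, then $P\to(\alpha,n)^3$ for all $\alpha<\omega^3$ and $n<\omega$.*

The question, recorded in [J08] and attributed there to Erdős and others, is whether $P\to(\omega)^1_\omega$ implies $P\to(\alpha,n)^3$ for all $\alpha<\omega_1$ and $n<\omega$. Its analogue for pairs is true, by Baumgartner and Hajnal [BH73] for linear orders and by Todorčević [T85] in general. For triples, Erdős and Rado [ER56] proved $\mathbb R\to(\omega+m,4)^3$. Milner and Prikry [MP86, MP91] reached $\omega_1\to(\omega+\omega+1,4)^3$, and Jones [J18] replaced $4$ by any $n$. For arbitrary $P$ the best results were $P\to(\omega+\omega+1,4)^3$ and $P\to(\omega+m,n)^3$, due to Jones [J08].

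Theorem 1.1 answers the question negatively. We do not decide it for linear orders such as $\omega_1$ and $\mathbb R$, and we do not determine the least bad ordinal, which lies between $\omega^3$ and $\omega^\omega+2$.

The counterexample has a parallel in Shelah's proof of $(2^{<\lambda})^+\to(\lambda+\zeta)^2_\theta$ above a strongly compact cardinal [Sh03]. There the colour between a point and the approximations below it settles at one value. Every large set carries all the colours that can occur, so the settled value can be matched inside it. Here two similar facts hold with infinitely many values, and we give colour 1 to the triples in which the match occurs. Long chains cannot avoid such triples. Points at different distances ask for different values, and this excludes homogeneous 4-chains. The invariant being matched is an oscillation in the sense of Todorčević [T89]. In §2 Shelah's method is used to prove Theorem 1.2.

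**Notation.** $P\to(\alpha,n)^3$ means that every colouring of the three-element chains of $P$ by $0$ and $1$ has a 0-homogeneous chain of type $\alpha$ or a 1-homogeneous chain of size $n$. $P\to(\omega)^1_\omega$ means that in every partition of $P$ into countably many pieces, some piece contains a chain of type $\omega$. A tree is *special* if it is a countable union of antichains. $T(P)$ is the tree of countable well-ordered chains of $P$ having a maximum, ordered by end-extension.

We order $2^\omega$ lexicographically, and $\Delta(x,y)$ is the first place where $x$ and $y$ differ. Thus
$$\Delta(x,z)=\min\{\Delta(x,y),\Delta(y,z)\}\qquad\text{for }x<y<z.\tag{1}$$

The first lemma is known (see [T85]); we include a proof.

**1.3 Lemma.** *If $P\to(\omega)^1_\omega$, then $T(P)$ is non-special. Every non-special tree $T$ satisfies $T\to(\omega)^1_\omega$.*

*Proof.* Suppose the fibres of $g:T(P)\to\omega$ are antichains, and well-order $T(P)$. For $p\in P$ let $t^p_0=\emptyset$. A *candidate at step $k$* is a $t\in T(P)$ which end-extends $t^p_k$, lies strictly below $p$, and has $g(t)=k$. Let $t^p_{k+1}$ be the first candidate, or $t^p_k$ if there is none. Put $t^p=\bigcup_k t^p_k\cup\{p\}$ and $h(p)=g(t^p)$. There is no candidate for $p$ at step $h(p)$, since the first one would be a proper initial segment of $t^p$ with the same value of $g$.

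Take $p_0<p_1<\cdots$ on which $h$ has a constant value $k$. By induction on $j$, the chain $t_j^{p_i}$ is eventually independent of $i$: once this holds for $j$, the sets of candidates at step $j$ increase with $i$, so their first elements stabilize. Choose $i$ with $t_k^{p_i}=t_k^{p_{i+1}}$. Then $t^{p_i}$ is a candidate for $p_{i+1}$ at step $k$, a contradiction.

For the second assertion, suppose $T$ is split into countably many pieces without chains of type $\omega$. Each node has finitely many predecessors in its own piece, and nodes of one piece with the same number of them form an antichain. So $T$ is special. $\square_{1.3}$

**1.4 Definition.** Let $W\subseteq2^\omega$ be well-ordered. For $x\in2^\omega$ put
$$e_W(x)=\{\Delta(x,u):x<u\in W\}.$$
For $x<y$, let $\operatorname{osc}_W(x,y)$ be the number of pairs $(i,j)$ such that $\Delta(x,y)<i<j$, $i\in e_W(y)$, $j\in e_W(x)$, and no member of $e_W(x)\cup e_W(y)$ lies strictly between $i$ and $j$.

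The set $e_W(x)$ is finite: by (1) it is bounded by $\Delta(x,u)$, where $u$ is the least member of $W$ above $x$. Also $k\in e_W(x)$ iff $x(k)=0$ and some member of $W$ extends $(x\restriction k)^\frown1$. Hence
$$x\restriction k=x'\restriction k\quad\Longrightarrow\quad e_W(x)\cap k=e_W(x')\cap k.\tag{2}$$

**1.5 Lemma.** *Let $W\subseteq 2^\omega$ be well-ordered, let $A\subseteq W$ have type $\omega^\omega$, and let $r=\sup A$. For all $d,N<\omega$ there are $x<y$ in $A$, both extending $r\restriction(N+1)$, with $\operatorname{osc}_W(x,y)=d$.*

*Proof.* Write $e=e_W$, and let $\langle a_\xi:\xi<\omega^\omega\rangle$ enumerate $A$ increasingly. The *0-points* are the members of $A$. For $j\ge1$, the *$j$-points* are the suprema $\sup_{\eta<\xi}a_\eta$, where $\xi\le\omega^\omega$ is a non-zero multiple of $\omega^j$. So $r$ is a $j$-point for every $j\geq1$. Each $(j+1)$-point is the limit of a strictly increasing sequence of $j$-points, and also of a sequence from $A$. We claim:

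$(*)$ If $q$ is a $(j+1)$-point and $K<\omega$, there is a $j$-point $q'<q$ such that $e(q')=e(q)\cup B$, where $\min B=\Delta(q',q)>K$.

Indeed, choose a $j$-point $q'<q$ with $k=\Delta(q',q)$ above $K$ and above all members of $e(q)$. By (2), $e(q')\cap k=e(q)$. We have $q'(k)=0$ and $q(k)=1$, and some member of $A$ extends $q\restriction(k+1)$. So $k\in e(q')$, which proves $(*)$.

Let $x_{-1}=y_{-1}=r$, regarded as a $(d+1)$-point. Choose $x_0,y_0,x_1,y_1,\dots,x_d,y_d$ in this order. Here $x_i$ and $y_i$ are $(d-i)$-points, obtained by $(*)$ from $x_{i-1}$ and $y_{i-1}$ respectively. Each time, take $K$ above $N$ and above $e(q)$ for every point $q$ used so far.

Then $x=x_d$ and $y=y_d$ belong to $A$, and
$$e(x)=e(r)\cup B_0\cup\dots\cup B_d,\qquad e(y)=e(r)\cup C_0\cup\dots\cup C_d,$$
where the blocks $B_i,C_i$ are non-empty and
$$e(r)<B_0<C_0<B_1<C_1<\dots<B_d<C_d.$$
Let $k=\min B_0=\Delta(x_0,r)$, so $k>N$. All later choices preserve the first $k+1$ digits. Therefore $x$ extends $x_0\restriction(k+1)$ and $y$ extends $r\restriction(k+1)$, whence $x<y$ and $\Delta(x,y)=k$. The pairs counted by $\operatorname{osc}_W(x,y)$ are exactly $(\max C_i,\min B_{i+1})$ for $i<d$. $\square_{1.5}$

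**1.6 Lemma.** *Let $W$ be an initial segment of the well-ordered set $W'\subseteq 2^\omega$, and let $z=\max W$. If $x<y<z$ and $\Delta(x,y)>\Delta(y,z)$, then $\operatorname{osc}_W(x,y)=\operatorname{osc}_{W'}(x,y)$.*

*Proof.* If $u\in W'\setminus W$, then $u>z$, so (1) gives
$$\Delta(x,u)\le\Delta(y,u)\le\Delta(y,z)<\Delta(x,y).$$
Thus passing from $W$ to $W'$ changes neither $e_W(x)$ nor $e_W(y)$ above $\Delta(x,y)$. $\square_{1.6}$

*Proof of Theorem 1.1.* Since $\mathbb R$ embeds in $2^\omega$, there is a strictly increasing $f:T\to2^\omega$. For $t\in T$ the set $W_t=\{f(s):s\le t\}$ is well-ordered with maximum $f(t)$, and $W_s$ is an initial segment of $W_t$ when $s<t$. For $s_0<s_1<s_2$ with images $x<y<z$, put
$$c(s_0,s_1,s_2)=1\quad\Longleftrightarrow\quad\Delta(x,y)>\Delta(y,z)\ \text{ and }\ \operatorname{osc}_{W_{s_2}}(x,y)=\Delta(y,z).$$

Suppose $s_0<s_1<s_2<s_3$ is 1-homogeneous, with images $x<y<z<w$. The triple $s_1,s_2,s_3$ gives $\Delta(y,z)>\Delta(z,w)$, so $\Delta(y,w)<\Delta(y,z)$ by (1). The triples $s_0,s_1,s_2$ and $s_0,s_1,s_3$, together with Lemma 1.6, give
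$$\Delta(y,z)=\operatorname{osc}_{W_{s_2}}(x,y)=\operatorname{osc}_{W_{s_3}}(x,y)=\Delta(y,w).$$
This is a contradiction.

Now let $H\subseteq T$ be a chain of type $\omega^\omega+2$. Let $t$ be its last element, $z=f(t)$, and let $A$ be the image of its first $\omega^\omega$ elements. Then $r=\sup A$ is at most the image of the next to last element, so $r<z$. Put $d=\Delta(r,z)$. By Lemma 1.5 there are $x<y$ in $A$, both extending $r\restriction(d+1)$, with $\operatorname{osc}_{W_t}(x,y)=d$. Then $\Delta(x,y)>d=\Delta(y,z)$, so $H$ contains a triple of colour 1. This proves the first assertion.

Finally, $\mathbb R\to(\omega)^1_\omega$, because every uncountable set of reals contains an increasing sequence. By Lemma 1.3, $P=T(\mathbb R)$ satisfies $P\to(\omega)^1_\omega$. The map $t\mapsto\max t$ is strictly increasing, so the first assertion applies to $P$. $\square_{1.1}$

**1.7 Remark.** 1) Kurepa's non-special tree $\sigma\mathbb Q$ of well-ordered sets of rationals is also a counterexample. If $\mathbb Q=\{q_k:k<\omega\}$, then $t\mapsto\sum_{q_k\in t}2^{-k}$ is strictly increasing on it.

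2) We may require $\operatorname{osc}_{W_{s_2}}(x,y)=\Delta(y,z)+j$ for any fixed $j<\omega$. This gives infinitely many pairwise disjoint families of triples. Each of them meets every chain of type $\omega^\omega+2$, and none contains all triples of a 4-chain.

## §2

We prove Theorem 1.2. By Lemma 1.3, pulling the colouring back along $t\mapsto\max t$, it suffices to treat a non-special tree $T$ in which every node has countably many predecessors. Fix $n\ge3$ and a colouring $c$ with no 1-homogeneous chain of size $n$. We regard $c$ as symmetric, with $c(x,y,z)=0$ unless $x,y,z$ form a three-element chain.

Ultrafilters will take the place of strong compactness in [Sh03], and assign colours to reflected copies of a point. The patterns of alternation below go back to Specker [Sp57] and Larson [L73].

**Notation.** $\lim_{x\to U}$ is the limit along the ultrafilter $U$, either of a two-valued function or of a family of ultrafilters. Fix a non-principal ultrafilter $\mathcal U$ on $\omega$. A *level* is an ordinal $\le\omega^n$. Write a limit level as $\gamma=\nu+\omega^{e+1}$, with $\nu$ a multiple of $\omega^{e+1}$, and put $\gamma[m]=\nu+\omega^e\cdot m$ for $m\ge1$.

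We shall define ultrafilters $U_t^{\gamma,\beta}$ on $\{s:s\le t\}$, for levels $\beta<\gamma$. An *expression* is a function of $z\in T$ of the form
$$E(z)=\lim_{s_1\to U_{r_1}^{\gamma_1,\beta_1}}\cdots\lim_{s_k\to U_{r_k}^{\gamma_k,\beta_k}}c(u,v,z)\qquad(k\ge0).$$
Here each $r_i$ is $z$, a constant from $T$, or one of $s_1,\dots,s_{i-1}$, and $u,v$ are constants or among the $s_i$. The *rank* of $E$ is the largest $\gamma_i$ for which $r_i$ is $z$, and is $0$ if there is none.

**2.1 Lemma.** *There are decreasing sets $S_\gamma\subseteq T$ ($\gamma\le\omega^n$), with $S_{\omega^n}\ne\emptyset$, and ultrafilters $U^{\gamma,\beta}_t$ such that, for $t\in S_\gamma$ and $\beta<\gamma$:*

*(a) $U_t^{\gamma,\beta}$ contains $\{z\in S_\beta:z<t\}$, and contains $\{z:s<z\}$ for each $s<t$;*

*(b) $U_t^{\gamma,\beta'}=\lim_{z\to U_t^{\gamma,\beta}}U_z^{\beta,\beta'}$ for $\beta'<\beta$;*

*(c) if $E$ has rank $\le\beta$ and its constants are below $t$, then $E(z)=E(t)$ for $U_t^{\gamma,\beta}$-almost all $z$;*

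*(d) if $\gamma$ is a limit, then $U_t^{\gamma,\beta}=\lim_{m\to\mathcal U}U_t^{\gamma[m],\beta}$.*

*Proof.* Use recursion on $t$ and, for fixed $t$, on $\gamma$. Let $S_0=T$. If $t\notin S_\gamma$, let $U_t^{\gamma,\beta}$ be principal at $t$. At a limit level take the intersection of the earlier sets and use (d) as the definition.

Put $t\in S_{\gamma+1}$ if $t\in S_\gamma$, $t$ is not minimal, and the following sets have the finite intersection property:

- $\{z\in S_\gamma:s<z<t\}$, for $s<t$;
- $\{z<t:E(z)=E(t)\}$, for $E$ of rank $\le\gamma$ with constants below $t$.

These sets involve only ultrafilters already defined. Let $U_t^{\gamma+1,\gamma}$ contain them, and define the other $U_t^{\gamma+1,\beta'}$ by (b). Clauses (a)–(c) follow by induction on $\gamma$.

Suppose $S_{\omega^n}=\emptyset$. We use Todorčević's pressing-down argument for trees. Each non-minimal $t$ lies in some $S_\gamma\setminus S_{\gamma+1}$. So there are $f(t)<t$ and finitely many expressions $E_i$ with constants $\le f(t)$ such that no $z\in S_\gamma$ with $f(t)<z<t$ agrees with $t$ on all $E_i$. Given $f(t)$, there are countably many possibilities for $\gamma$, the $E_i$ and the values $E_i(t)$. Code them by $g(t)<\omega$.

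Comparable nodes with the same $f$ and $g$ are equal, since otherwise the lower one would be a forbidden $z$ for the upper one. Assign to $t$ the finite sequence $g(t),g(f(t)),\dots$, stopping when a minimal node is reached. If two comparable nodes have the same sequence, their iterates under $f$ coincide, by induction from the minimal node upwards. So the nodes are equal. Hence $T$ is special, a contradiction. $\square_{2.1}$

Fix $\delta\in S_{\omega^n}$.

**2.2 Definition.** A *scheme* is a sequence of letters $v_0,v_1,\dots$, of length at most $\omega$, with the following data. Each $v_i$, $i>0$, has a parent $v_j$, $j<i$, and a pair of levels $\gamma_i>\beta_i$, where $\gamma_i=\beta_j$ unless $j=0$. Only finitely many levels are used.

We read $v_0$ as $\delta$. The *step* to $v_i$ is the limit as $v_i\to U_{v_j}^{\gamma_i,\beta_i}$. The letter $v_i$ is a *leaf* if $\beta_i=0$. The children of a letter are ordered by their indices, and the leaves are ordered lexicographically.

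The *value* of three leaves $x,y,z$ is obtained by applying to $c(x,y,z)$ the steps on their three paths from $v_0$, earlier steps being further outside.

**2.3 Lemma.** *The leaves of any scheme can be mapped increasingly into $T$ so that the colour of each triple is its value.*

*Proof.* Choose nodes for the letters successively. By (a) we can take $v_i$ in $S_{\beta_i}$, below its parent, and above all previously chosen nodes which lie below that parent. This puts the leaves in the required order.

The *$i$-th tail* of a triple is the part of its iterated limit consisting of the steps with index greater than $i$. It is a function of $v_0,\dots,v_i$. Paths have bounded length and there are finitely many levels. So, up to renaming bound variables, there are only finitely many $i$-th tails. We may therefore also require that at $v_i$ each of them equals its limit along the step to $v_i$. Then the successive tails of any triple are all equal. The first is its value, and the late ones are its colour. $\square_{2.3}$

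**2.4 Lemma.** *The value of leaves $x<y<z$ is unchanged if we delete all steps on the path to $z$ and replace every letter of that path by $\delta$.*

*Proof.* Delete these steps from the last to the first. Suppose we have reached the step from $r$ to $r'$, with levels $\gamma>\beta$, and all later letters of the path have been replaced by $r'$.

Since $x,y<z$, a step which leaves this path at $r$ or earlier precedes the step to $r'$. So what stands inside the limit over $r'$ has the form $E(r')$, where the constants of $E$ are previously chosen letters off the path. The rank of $E$ is at most $\beta$. Each constant is a child, or a descendant of a child, of $r$ or of an earlier letter of the path, and that child precedes its sibling on the path. By (a), the constants are below $r$ for almost all choices of the outer variables. By (c) the limit equals $E(r)$. $\square_{2.4}$

After this deletion, use (b) to merge consecutive steps on the same path, except at a letter where the paths to $x$ and $y$ part. Call the result the *pattern* of the triple. It determines the value, and it is of one of two kinds.

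- A *near* pattern consists of two paths from $\delta$, one to $x$ and one to $y$. Their steps alternate, beginning with $x$.
- A *far* pattern consists of one step from $\delta$ to a letter $p$, followed by two such paths from $p$.

We describe a path by its decreasing sequence of levels. The next lemma uses a maximal sequence, in the manner of Erdős and Milner [EM72].

**2.5 Lemma.** *There is a set $L$ of positive levels, of type $\omega$, with the following property. If $\lambda<\gamma$ are in $L$, then every near pattern obtained from the path $(\gamma,\lambda,0)$ for $x$ and the path $(\lambda,0)$ for $y$ has value $0$.*

*Proof.* Let $V_s^\gamma=U_s^{\gamma,0}$ for $\gamma>0$, and let $V_s^0$ be principal at $s$. For ultrafilters $\zeta,\xi$ write
$$[\zeta,\xi;t]=\lim_{y\to\zeta}\lim_{x\to\xi}c(x,y,t).$$
Consider sequences $\xi_i=V_{s_i}^{\gamma_i}$ ($i<k$), where $s_i\in S_{\gamma_i}$ and $s_0<\dots<s_{k-1}<\delta$. Call such a sequence *linked* if $[\xi_j,\xi_i;\delta]=1$ for $i<j$, and $[\xi_j,\xi_i;s_l]=1$ for $i<j<l$. In a linked sequence, (c) gives
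$$\lim_{z\to\xi_l}\lim_{y\to\xi_j}\lim_{x\to\xi_i}c(x,y,z)=1\qquad(i<j<l).$$
So almost every tuple for the product $\xi_{k-1}\otimes\dots\otimes\xi_0$ is 1-homogeneous, and hence $k<n$.

Choose a linked sequence, with $k$ as large as possible, for which some level $\mu$ is a non-zero multiple of $\omega^{n-k}$ and satisfies $[V_\delta^\mu,\xi_i;\delta]=1$ for all $i<k$. The empty sequence qualifies, with $\mu=\omega^n$. Since $k<n$, $\mu$ is a limit. By (d) the set
$$L=\{\mu[m]:[V_\delta^{\mu[m]},\xi_i;\delta]=1\text{ for all }i<k\}$$
is infinite. Its members are non-zero multiples of $\omega^{n-k-1}$.

Let $\lambda<\gamma$ be in $L$. The possible orders of steps are $xxy$ and $xyx$. Their values are
$$\lim_{s\to U_\delta^{\gamma,\varepsilon}}[V_\delta^\lambda,V_s^\varepsilon;\delta]$$
for $\varepsilon=0$ and $\varepsilon=\lambda$ respectively. Suppose one of them is $1$. By (b), $V_\delta^\gamma=\lim_sV_s^\varepsilon$, so almost all $s$ satisfy $[V_s^\varepsilon,\xi_i;\delta]=1$ for $i<k$. By (a) and (c), almost all $s$ lie in $S_\varepsilon$ above the $s_i$ and satisfy $[\xi_j,\xi_i;s]=1$ for $i<j<k$. We can thus append $\xi_k=V_s^\varepsilon$ and replace $\mu$ by $\lambda$, contradicting maximality. $\square_{2.5}$

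The *shape* of a pattern consists of its kind, the order of its steps, and the relative order of its levels, including equalities. By Ramsey's theorem, shrink $L$ so that the value of a pattern with at most six steps and with positive levels in $L$ depends only on its shape.

**2.6 Lemma.** *Among these patterns, the following have value $0$:*

*(i) near patterns in which all positive levels of $x$ are below all positive levels of $y$;*

*(ii) near patterns obtained from two paths with the same levels and at most two steps each;*

*(iii) all far patterns.*

*Proof.* In each case we give a scheme with leaves $x_1<\dots<x_n$ in which every triple has a pattern of the given shape. If the value were $1$, Lemma 2.3 would give a 1-homogeneous chain of size $n$.

(i) Suppose $x$ has $k$ steps, so that $y$ has $k$ or $k-1$. Take $n$ separate paths from $v_0$, each with $k$ steps. Choose their positive levels in $L$, those of each path below those of the next. Arrange the steps in $k$ rounds, each running through the paths in increasing order. If $y$ has $k-1$ steps, reverse the last round. Any two paths then alternate as required; in the reversed case the last two steps of the higher path merge.

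(ii) Use the same construction, with the same levels on all paths. The order $xy$ needs one round, and so does $xxyy$ after merging. The orders $xyxy$ and $xyyx$ need two rounds, the second being reversed for $xyyx$.

(iii) Take $n$ order-isomorphic copies in $L$ of the positive levels on the two paths from $p$, each copy entirely below the next. Let $\rho_j$ be the largest level of copy $j$. We define the steps following letters $p_n=v_0,p_{n-1},\dots,p_1$.

From $p_1$ there is a single step $(\rho_1,0)$ to $x_1$. From $p_j$, $j\ge2$, follow the given alternation with the levels of copy $j$, letting the $y$-path end at $x_j$. The last $x$-step, say $(\ell,0)$, is replaced by a step $(\ell,\rho_{j-1})$ to $p_{j-1}$. This step is followed immediately by all the steps belonging to $p_{j-1}$ and its descendants.

Let $i<j<k$ and delete the path to $x_k$. The steps from $p_k$ to $p_j$ merge into one step $(\rho_k,\rho_j)$. On the path from $p_j$ to $x_i$, the steps from level $\ell$ onwards are consecutive and merge into $(\ell,0)$. The result has the given shape. $\square_{2.6}$

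*Proof of Theorem 1.2.* Let $\alpha\le\omega^2\cdot m$, and choose
$$\lambda_1<\gamma_1<\tau_1<\dots<\lambda_m<\gamma_m<\tau_m$$
in $L$. Form a scheme in which $v_0$ has $m$ children, the $i$-th reached by a step $(\tau_i,\gamma_i)$. This child has infinitely many children, reached by steps $(\gamma_i,\lambda_i)$. Each of those has infinitely many children, reached by steps $(\lambda_i,0)$. The leaves have order type $\omega^2\cdot m$.

Let $x<y<z$ be leaves. Their pattern has at most six steps. If it is far, its value is $0$ by 2.6(iii). Suppose it is near. If $x$ and $y$ descend from different children of $v_0$, then 2.6(i) applies. Otherwise, for some $i$, the paths remaining for $x$ and $y$ after the deletion in Lemma 2.4 are one of the following:

- both $(\gamma_i,\lambda_i,0)$;
- both $(\lambda_i,0)$;
- $(\gamma_i,\lambda_i,0)$ for $x$ and $(\lambda_i,0)$ for $y$.

The first two cases are covered by 2.6(ii), and the third by Lemma 2.5. So every triple has value $0$, and Lemma 2.3 gives a 0-homogeneous chain of type $\omega^2\cdot m$. $\square_{1.2}$
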